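\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{An exact rate equation for reaction-diffusion processes on quenched scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomalous kinetics of reacting particles on scale-free networks is known from annealed mean-field approximations. We prove that, on a fixed random network with minimum degree at least three and degree exponent $2<\gamma\le q+1$, particles subject to $q$-body annihilation and slow branching obey a closed rate equation. The equation is asymptotically exact when the particles are dilute and numerous, for any diverging degree cut-off. It establishes the predicted exponents, determines the amplitudes, and gives the number of surviving opinions in the voter model. It also shows that the mean-field growth term has the wrong sign when pair annihilation is strong.
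\end{abstract}

\maketitle

Diffusing particles accumulate on the hubs of a scale-free network, and this changes the kinetics of their reactions \cite{DGM08,GA04}. For a degree distribution $P(k)\sim k^{-\gamma}$ with $2<\gamma<3$, heterogeneous mean-field theory (HMF) predicts that pair annihilation makes the density $\rho$ decay as $t^{-1/(\gamma-2)}$ instead of $1/t$ \cite{CBPS05}. It also predicts that branching at a small rate $\mu$ sustains a density of order $\mu^{1/(\gamma-2)}$ \cite{BCPS08}. Caccioli and Dall'Asta \cite{CD08} organized such predictions into a general scheme in which each degree class is slaved to one slow variable. For $q$-body annihilation with branching they obtained
\begin{equation}\label{cd}
\dot\rho\simeq a\rho-b\rho^{\gamma-1}-c\rho^q ,\qquad a\propto\mu .
\end{equation}
The second term comes from nodes of degree of order $1/\rho$ and controls the losses when $\gamma<q+1$.

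These derivations replace the network by its annealed average, apply mass action to nodes that hold a few particles, and assume the slaving. None of these steps is controlled on a fixed (quenched) network. Rigorous density asymptotics are known for coalescing walks on lattices \cite{BG80,BK00}. On heterogeneous graphs the last stage of coalescence, which fixes the consensus time of the voter model, is well understood \cite{O13,FH26}. For the regime with many particles, the closest result is due to Hermon, Li, Yao and Zhang \cite{HLYZ22}. They proved a $1/t$ law, with its constant, for coalescing walks that cross each edge at unit rate on random networks of bounded degree, and left power-law degrees open. We know of no proof of the anomalous term in Eq.~(\ref{cd}) on a quenched network.

In this Letter we prove a quenched rate equation for $2<\gamma\le q+1$, with the dynamics of Refs.~\cite{CBPS05,BCPS08,CD08}. One formula covers bosonic and hard-core particles, the infinite network, the finite-size regime and the crossover between them. Its coefficients differ from those of HMF, because a particle that leaves a hub may come back and a newborn may react with its parent. We first state and prove the general result. We then apply it to pure annihilation, to the voter model and to branching-annihilating particles. The role of the degree scale $1/\rho$ was identified in Refs.~\cite{CBPS05,CD08}, and the idea of comparing with independent walkers over a short time window goes back to van den Berg and Kesten \cite{BK00}.

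\medskip
{\em General Theory -- \ } Take degrees $k_1,\dots,k_N\ge3$ and pair the $D=\sum_vk_v$ half-edges uniformly at random, keeping loops and multiple edges. Put $\alpha=\gamma-1$, $k_c=\max_vk_v$ and $z_j=N^{-1}\sum_vk_v^j$, and let $N_k$ count the nodes of degree at least $k$. We assume that the empirical degree distribution converges to $P(k)$, that $k_c\to\infty$, that $1<\alpha\le q$, and that
\begin{equation}\label{tail}
N_k\le CNk^{-\alpha}\quad\text{for all }k,\qquad N_k\ge cNk^{-\alpha}\quad\text{for }3\le k\le k_c/2 .
\end{equation}
From here on $c$ and $C$ are positive constants that may change from line to line, $\asymp$ means equality up to such constants, and $\sim$ means that the ratio tends to one.

Each particle jumps at rate one along a random half-edge of its node, and produces an offspring on its node at rate $\mu$. Each set of $q\ge2$ particles on one node reacts at rate $\lambda\in(0,\infty]$ and loses $\ell$ members, $1\le\ell\le q$. Hard-core particles correspond to $q=2$, $\lambda=\infty$. Initially each node holds one particle with probability $\rho_0$, independently. The number of particles is $n(t)=N\rho(t)$, and we observe it at integer times.

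The losses are described by a {\em hub problem}. Consider a random tree whose root has one neighbor and whose other nodes have independent degrees with the size-biased law, proportional to $kP(k)$. Let $R\le\infty$ be the time a walker needs to go from that neighbor to the root, with its law averaged over the tree. Put $\chi=\Prob(R=\infty)$. Now let new particles reach a single site as a Poisson process of rate $\chi x$. Each stays for an exponential time of mean one, leaves, returns after an independent copy of $R$, and so on. Without reactions the mean occupation is $x$. Let particles react while they are on the site, and define $\varphi(x)$ as the stationary number removed per unit time. The loss rate of the network will be
\begin{equation}\label{F}
F(n)=\sum_v\varphi(k_vn/D).
\end{equation}

For the gains, start two walkers at the root of a tree in which all degrees, including that of the root, are independent and size-biased. Let $\tau$ be the total time they spend together, and set
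\begin{equation}\label{kappa}
\kappa=1-\ell\,(1-\E e^{-\lambda\tau})\quad(q=2),\qquad \kappa=1\quad(q\ge3).
\end{equation}
Finally, let $\psi(x)=\min(x,x^q)$, $\Psi(u)=\sum_v\psi(k_vu)$ and $w(u)=\Psi(u)/(Du)$. With $u$ particles per half-edge, $1/w(u)$ is the time scale on which the density changes. Our main result is that $\dot n=\kappa\mu n-F(n)$ on this scale.

\stat{Theorem}{Fix $\epsilon>0$ and $B>1$. There are positive constants $u_0,n_0,c,C$ and, for large $N$, a set of networks of probability at least $1-\epsilon$, on each of which the following holds. Let $n_0\le n_*\le u_0D$, $u_*=n_*/D$, $T=\lceil\ln^2u_*\rceil$, $\mu\le Bw(u_*)$ and $t_0\in\{0,1,2,\dots\}$. With probability at least $1-C(u_*^c+1/n_*)$,
\begin{equation}\label{main}
\Big|n(t)-n(s)-\sum_{r=s}^{t-1}\big[\kappa\mu\,n(r)-F(n(r))\big]\Big|\le\epsilon n_*
\end{equation}
for all $t_0+3T\le s\le t\le t_0+B/w(u_*)$ such that $n(t_0),\dots,n(t-1)\in[n_*/B,Bn_*]$.}

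We collect some consequences of Eq.~(\ref{tail}). For $u\le1$ and $K=\min(1/u,k_c)$, summation by parts gives $\Psi(u)\asymp Nu^qK^{q-\alpha}$ if $\alpha<q$, and $\Psi(u)\asymp Nu^q\ln(2K)$ if $\alpha=q$. For $1\le a\le1/u$ and $M\ge1$ it follows that
\begin{equation}\label{scales}
cu^{q-1}\le w(u)\le Cu^c,\qquad w(au)\ge ca^cw(u),\qquad \sum_{v:\,k_vu>M}k_vu\le CM^{1-\alpha}\Psi(u).
\end{equation}
The stationary law $\pi_v=k_v/D$ of a walker satisfies $\pi\{v:k_v>k\}\le Ck^{1-\alpha}$ and $\pi_{\max}\le CN^{-c}$.

Throughout the proof, particles move and branch forever as {\em free} particles. Removal only marks a particle as dead, and the offspring of dead particles are born dead. Each $q$-set carries a Poisson clock of rate $\lambda$ and a random $\ell$-subset, which dies if the clock rings while all $q$ members are alive and together. For $\lambda=\infty$ the clock is always ringing. A particle that visits a node during an interval either is there at the end or jumps from it during the interval. Hence the mean number of visitors in an interval of length $l$ is at most $1+l$ times the largest mean occupation. We call this the {\em visit bound}.

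The proof has three parts. We analyze the hub problem, show that real hubs resemble it, and then compute the mean and variance of the increments of $n$.

\medskip
{\em A single hub -- \ } Let $p(s)$ be the probability that a free particle on the hub at time $0$ is on it at time $s$.

\stat{Lemma 1}{We have $\varphi(x)\le\chi x$, and $\varphi(x)/x^q$ extends to a positive continuous function on $[0,\infty)$ whose value at zero is
\begin{equation}\label{theta}
\theta=\frac{\ell}{q!}\,\frac{\lambda}{1+\lambda G},\qquad G=\int_0^\infty p(s)^q\,ds .
\end{equation}}

\pf On the tree each step leads away from the root with probability at least $2/3$. So $1/2\le\chi<1$, and the span of a free particle, from first arrival to last departure, has finite mean. A given time is therefore {\em empty}, meaning covered by no span, with positive probability. By ergodicity there are arbitrarily early empty times. Running the reaction from any of them defines the stationary process. Clearly $\varphi(x)>0$, and $\varphi(x)\le\chi x$ because a particle dies at most once.

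Fix a window $J=[t-L,t]$. The {\em trace} of a free particle is the set of times in $J$ that it spends on the hub. Call $s\in[t-L/2,t-1]$ a {\em cut} if no trace meets both $[t-L,s]$ and $[s,t]$. Let $\Phi$ be the number of removals in $(t-1,t]$ when the reaction is run from a cut with all particles alive, and put $\Phi=0$ if there is no cut. The choice of cut is immaterial, since a particle that visits after a cut has not visited earlier in $J$.

An empty time in $[t-L/2,t-1]$ is a cut, and if there is one then $\Phi$ is the true number of removals. Both numbers are always at most $m_1\one\{m_1\ge q\}\le q\binom{m_1}{q}$, where $m_1$ counts the visitors in $[t-1,t]$. For $x\le M$, the Mecke formula for Poisson processes gives
\begin{equation}\label{nocut}
\E\big[m_1;\ m_1\ge q,\ \text{no empty time in }[t-L/2,t-1]\big]\le\delta_Lx^q .
\end{equation}
Here $\delta_L$ is a constant times the probability that this interval has no empty time at intensity $M$, after $q$ independent visitors of $[t-1,t]$ are added. Thus $\delta_L\to0$ as $L\to\infty$, and $x^{-q}\E\Phi\to x^{-q}\varphi(x)$ uniformly on $(0,M]$.

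The nonempty traces form a Poisson process of intensity $x\nu$, with $|\nu|\le1+L$. Averaging $\Phi$ over clocks and subsets, we get
\[
x^{-q}\,\E\Phi=e^{-x|\nu|}\sum_{m\ge q}\frac{x^{m-q}}{m!}\int\Phi\,d\nu^{\otimes m},
\]
which is continuous on $[0,M]$. This proves continuity, and shows that the value at zero comes from $q$-sets evolving in isolation.

The state in which all members of a $q$-set are on the hub is memoryless. The total time spent in it, once it is reached, is therefore exponential with mean $G$. On average $x^q/q!$ sets are in this state, so sets reach it for the first time at rate $x^q/(q!\,G)$. Each then reacts with probability $\lambda G/(1+\lambda G)$ and loses $\ell$ particles. \epf

Lemma 1 and Eq.~(\ref{scales}) give $F(n)\asymp\Psi(n/D)$, and $F(n')/F(n)\to1$ uniformly as $n'/n\to1$.

\medskip
{\em Hubs of the quenched network -- \ } We use two known facts. First, if all degrees are at least three and $D=O(N)$, the conductance is bounded below by a positive constant with probability $1-o(1)$ \cite{GMS03}. By Cheeger's inequality the walk then has a spectral gap at least some constant $g>0$, and its transition probabilities obey
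\begin{equation}\label{gap}
p_s(v,v')\le\pi_{v'}+\sqrt{k_{v'}/k_v}\;e^{-gs}.
\end{equation}
Second, the empirical law of the neighborhoods of any fixed radius converges in probability to that of the tree with root degree law $P$ and size-biased degrees elsewhere \cite{vdH24}. The degrees are uniformly integrable, so the limit seen from a $\pi$-distributed node is the tree used in Eq.~(\ref{kappa}).

Let $h_v(m)$ be the probability that the jump chain from $v$ first returns at step $m$, and let $h(m)$ be its analogue for the root of the tree defining $R$. Run two independent jump chains from $v$ for $\lceil\ln^5N\rceil$ steps. The {\em defect} $\Delta_v\le3$ is the sum of three terms:
\begin{itemize}
\item[(i)] $\sum_m2^{-m}|h_v(m)-h(m)|$;
\item[(ii)] the probability that the two chains visit a common node other than $v$;
\item[(iii)] the probability that, at some step $m$, the first chain is on a node other than $v$ of degree above $m^{2/(\alpha-1)}k_v^{1/4}$.
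\end{itemize}

\stat{Lemma 2}{On a set of networks of probability at least $1-\epsilon/2$, $\sum_v\Delta_v\psi(k_vu)=o(\Psi(u))$ uniformly as $u\to0$ and $N\to\infty$.}

\pf We may replace $h$ by its version $h^N$ for the empirical degree law, since this changes every $\Delta_v$ by at most a common $o(1)$. Pair the half-edges only when the chains use them. Except with probability $C\pi_{\max}\ln^{10}N\le CN^{-c}$, the chains coincide with chains on a tree with root degree $k_v$ and independent size-biased degrees elsewhere.

On that tree the two first excursions use different root edges with probability $1-1/k_v$, and are then independent with law $h^N$. Computing the first two moments of $h_v(m)$ shows that (i) has mean at most $C(k_v^{-1}+N^{-c})^{1/2}$. Given the tree, a chain leaves the root at most twice on average, so it uses a given root edge with probability at most $2/k_v$. Event (ii) needs a shared root edge and has probability at most $4/k_v$. In event (iii), some node exceeds the threshold at the step at which it is discovered, and this has probability at most $C\sum_mm^{-2}k_v^{-(\alpha-1)/4}$.

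Thus $\E\Delta_v\le Ck_v^{-2c}$ for some $c>0$. By Eq.~(\ref{tail}), $X=N^{-1}\sum_vk_v^{\alpha+c}\Delta_v$ has bounded mean, and we keep the networks with $X\le C/\epsilon$. Since $N\psi(ku)k^{-\alpha}\le C\Psi(u)$ for $k\le k_c$, the nodes of degree above $k_0$ contribute at most $CXk_0^{-c}\Psi(u)$. The others contribute at most $3N(k_0u)^q=o(\Psi(u))$. Let $k_0\to\infty$. \epf

We now fix a network with these properties. The symbol $o(1)$ refers to $u_*\to0$ and $n_*\to\infty$, and $O(u^\infty)$ means smaller than every power of $u$. Note that $\mu T^j$ and $\pi_{\max}T^j$ are $o(1)$ for every $j$.

Let $\Q$ be $D$ times the law of the stationary walk. Under $\Q/k_v$, a trace at $v$ begins at $t-L$ with weight one, or at $t-L+s$ with density $\Prob(R_v>s)$, where $R_v$ is the duration of an excursion from $v$. It then alternates exponential stays with copies of $R_v$. The measure $\nu$ has the same description with $R$ in place of $R_v$, because $\chi+\Prob(s<R<\infty)=\Prob(R>s)$. An excursion of $m$ steps lasts less than $L$ with probability at most $C_L2^{-m}$. Hence the trace measure $\nu_v$ of $\Q/k_v$ satisfies, in total variation,
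\begin{equation}\label{trace}
\|\nu_v-\nu\|\le C_L\Delta_v .
\end{equation}

\medskip
{\em Mean and variance of the increments -- \ } The only a priori information we need concerns $H=\sum_v\eta_v^2/k_v$, where $\eta_v$ counts the living particles on $v$. Jumps contribute to the drift of $H$ a nonpositive Dirichlet form of $\eta_v/k_v$, plus at most $n$. Since $\binom{\eta}{q}\ge\eta-q$, the generator $\mathcal L$ satisfies
\[
\mathcal Ln\le\mu n-\lambda(n-qN),\qquad \mathcal LH\le n+3\mu H-\lambda(H-qn).
\]
So $\E H(t)\le CN$ for all $t$ when $\mu$ is small. For $\lambda=\infty$ this follows from $\eta_v<q$.

Call a configuration {\em admissible} if $n\in[n_*/B,Bn_*]$ and $H\le Nu_*^{-q-1}$. Restart time from an admissible configuration, and write $u=n/D$, $x_v=k_vu$ and $\Psi=\Psi(u)$. Its particles are the {\em founders}. A founder and its descendants form a {\em family}, and the free families are independent. Let $\zeta$ be the expected fraction of founders that are dead at time $T$.

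Let $k_vf_s(v)$ be the mean number of founders, dead or alive, on $v$ at time $s$. For $s\ge T$, let $k_vf'_s(v)$ count only those that were dead at time $T$. Both functions solve the heat equation, and in $L^2(\pi)$ we have $\|f'_T\|\le\|f_T\|\le\sqrt{H/D}$. Put
\[
f^*(v)=\sup_{s\ge T}|f_s(v)-u|+\sup_{s\ge3T/2}|f'_s(v)-\zeta u| .
\]
Bounding each supremum by the integral of the absolute time derivative gives
\begin{equation}\label{flat}
\|f^*\|\le Ce^{-gT/2}\sqrt{H/D}=O(u^\infty).
\end{equation}
The founder paths $\omega$ on $[T,3T]$ have intensity $f_T(\omega_T)\Q(d\omega)$, which is thus within $N\,O(u^\infty)$ of $u\Q$.

\stat{Lemma 3}{Let $W$ be the number of births and removals in $[T,3T]$. There is $\vartheta=C(u_*^c+1/n_*)$ such that $\Prob(W>\vartheta n_*)\le u_*^{4q}$.}

\pf Define the size of a collection of paths on $[T,3T]$ as its number of holding intervals plus its total duration. By the visit bound, a stationary walker visits a node of degree above $u^{-1/2}$ with probability at most $CTu^{(\alpha-1)/2}$. It meets a given collection on some other node with probability at most $u^{-1/2}/D$ times the size. So the probabilities that the founders meet a given collection of size at most $nu^{-1/4}$ sum to at most $a=Cnu^c$. The whole free system has at most this size except with probability $O(u^\infty)$, since each $L^j$ norm of its size is at most $C_jnT$.

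Now $W$ is at most three times the number of free births up to time $3T$, plus the number of founders that meet another family in $[T,3T]$. Reveal the families in order and count the founders that meet an earlier family, then do the same in reverse order. On the size event both counts have compensator at most $a$. After decreasing $c$, so does the number of births, stopped at $n$. By the exponential martingale inequality, a counting process reaches $m$ with compensator at most $a$ with probability at most $(ea/m)^m$. Take $m=\lceil nu^{c/2}\rceil+m_0$ with $m_0$ a large constant. \epf

The next lemma replaces the quasi-static approximation.

\stat{Lemma 4}{For every $\epsilon'>0$ there is $\zeta_0>0$ such that, if $\zeta\le\zeta_0$ and $u_*$, $1/n_*$ are small enough, then
\[
\big|\E[n(t)-n(t-1)]-\kappa\mu n+F(n)\big|\le\epsilon'\Psi\qquad\text{for } 2T<t\le3T .
\]}

\pf Fix large $M$ and $L$, and let $J=[t-L,t]\subset[3T/2,3T]$. Constants $C'$ may depend on $M$ and $L$. A reaction is {\em internal} if all its reactants belong to one family. Let $X_v$ count the removals at $v$ in $(t-1,t]$ by reactions that are not internal.

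{\em Step 1: exceptional nodes.} For a path on $[T,3T]$ put $d(\omega)=\max_sf^*(\omega_s)$, and let $\beta_v$ be the $\Q$-integral of $d$ over the paths that visit $v$. The visit bound gives $\int d^2\,d\Q\le(1+2T)D\|f^*\|^2$. By Cauchy--Schwarz and Eq.~(\ref{flat}),
\[
\sum_v\beta_v\le CT^{3/2}D\|f^*\|=N\,O(u^\infty).
\]
Call $v$ {\em regular} if $x_v\le M$ and $\beta_v\le u^3$. Every node has $\E X_v+\varphi(x_v)\le C(x_v+\beta_v)$, and only $N\,O(u^\infty)$ nodes have $\beta_v>u^3$. By Eq.~(\ref{scales}), the nodes that are not regular contribute at most $(CM^{1-\alpha}+o(1))\Psi$.

In Steps 2 and 3 we fix a regular $v$ and write $x=x_v$. On paths that visit $v$ the founder intensity is within $u^3$ of $u\Q$, and those with $d(\omega)>u$ have $u\Q$-mass at most $u^3$. Also $f^*(v)\le u^3$.

{\em Step 2: the visitors are Poissonian.} Let $Z$ be the set of founders that visit $v$ during $J$, and define $\Phi_v$ from their traces as in Lemma 1. By Eq.~(\ref{gap}), whatever its position at time $T$, a founder belongs to $Z$ with probability at most
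\begin{equation}\label{single}
(1+L)\big(x/n+\sqrt{k_v}\,e^{-gT/2}\big)=o(x).
\end{equation}
Together with Eq.~(\ref{trace}), this gives $\delta=C'\Delta_v+o(1)$ such that each probability $a_i=\Prob(i\in Z)$ is at most $\delta x$, and the trace measures $\sigma_i$ of the founders sum to within $\delta x$ of $x\nu$. On $\{|Z|=m\}$ the law of the traces is $1/m!$ times
\[
\sum_{i_1,\dots,i_m\ \rm distinct}\sigma_{i_1}\otimes\dots\otimes\sigma_{i_m}\prod_{i\notin\{i_1,\dots,i_m\}}(1-a_i).
\]
Replace the last product by $e^{-x|\nu|}$, allow repeated indices, and replace $\sum_i\sigma_i$ by $x\nu$. Each change costs at most $C'\delta m^2(C'x)^m$ in total variation, and the result is the Poisson law. Summing over $m\ge q$, any function of the traces bounded by $|Z|\one\{|Z|\ge q\}$ has its Poisson mean up to $C'\delta x^q$. In particular
\[
|\E\Phi_v-\varphi(x)|\le(\delta_L+C'\delta)x^q ,
\]
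and by Eq.~(\ref{nocut}) the same bound holds for $\E[m_1;\,m_1\ge q,\text{ no cut}]$.

{\em Step 3: the rest of the network does not interfere.} Suppose first that a member of a family that has branched by time $t$ visits $v$ during $J$. Then $X_v$ and $\Phi_v$ vanish unless a second family also visits. Each is at most twice the number of pairs of visitors from different families, the first of which has branched. This number has mean at most $C'\mu Tx^2$. Its sum over regular nodes is at most $C'\mu Tnu^c=o(\Psi)$, so we may exclude this event.

Call $i\in Z$ {\em spoiled} if
\begin{itemize}
\item[(a)] it is dead at time $T$, or
\item[(b)] it meets another free particle away from $v$ during $[T,t]$, or
\item[(c)] it visits $v$ both in $[T,t-L]$ and in $[t-L/2,t]$.
\end{itemize}
Suppose that there is a cut $s$ and nobody is spoiled. A particle that visits $v$ in $[s,t]$ was alive at $T$, was not on $v$ during $[T,s]$, and meets nobody elsewhere. Hence $X_v=\Phi_v$. The absence of a cut was dealt with in Step 2. Since $m\le q\binom{m-1}{q-1}$ for $m\ge q$, the remaining error is at most $q$ times the number of pairs $(i,S)$ with $i$ spoiled, $S\subset Z\setminus\{i\}$ and $|S|=q-1$. We bound its mean in each case.

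(a) Given the history up to time $T$, let $Y$ be the conditional mean of $|Z|$, and let $Y'\le Y$ be the part due to dead founders. The mean number of pairs is at most $\E[Y'Y^{q-1}]\le(\E Y'\,\E Y^{2q-1})^{1/2}$. The visit bound gives $\E Y'\le(1+L)(\zeta+u)x$. The variable $Y$ has mean at most $C'x$ and is a sum of independent terms, each at most $x$ by Eq.~(\ref{single}). So $\E Y^{2q-1}\le C'x^{2q-1}$, and this case contributes at most $C'(\zeta+u)^{1/2}x^q$.

(b) A visitor is on $v$ at time $t-L$ or arrives during $J$. Under $\Q$, the past and the future seen from such a time are independent walks from $v$. Each makes at most $T^2\le\ln^5N$ jumps, with probability $1-o(1)$. By term (ii) of the defect, meetings of $i$ with a member of $S$ contribute at most $(C'\Delta_v+o(1))x^q$. By term (iii) and Step 1, at the same cost we may assume that all other nodes on the path of $i$ have degree at most $u^{-1/2}$ and $f^*\le u$. Here we used $k_v\le M/u$. The remaining families are independent of $i$ and $S$, and by the visit bound they meet such a path away from $v$ with probability at most $CT^2u^{1/2}=o(1)$.

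(c) The particle is on $v$ at time $T$ or arrives during $[T,t-L]$. Integrate $p_s(v,v)\le\pi_v+e^{-gs}$ over the arrival time and use the visit bound. Such paths have $u\Q$-mass at most $CLx(T\pi_v+e^{-gL/2})$, so this case contributes at most $(CL^qe^{-gL/2}+o(1))x^q$.

We sum over regular nodes, using $x^q\le M^{q-1}\psi(x)$ and Lemma 2, and obtain
\begin{equation}\label{ext}
\Psi^{-1}\Big|\sum_v\E X_v-F(n)\Big|\le CM^{1-\alpha}+CM^{q-1}\big(\delta_L+L^qe^{-gL/2}\big)+C'\zeta^{1/2}+o(1).
\end{equation}

{\em Step 4: births and internal reactions.} By Lemma 3, $\E n(s)=n(1+O(\zeta)+o(1))$ on $[t-1,t]$. So the mean number of births in this interval is $\mu n(1+O(\zeta)+o(1))$. Families with two or more births contain $O(n\mu^2T^2)=o(\Psi)$ particles on average. This disposes of internal reactions when $q\ge3$.

Let $q=2$. A family has exactly one birth by time $t$, at time $r$, with density $\mu(1+o(1))$. Its two members can react with each other only at the first ring of their clock that finds them together. If they are together at some time in $(t-1,t]$, they are still together at $t$ with probability at least $e^{-2}$. By Eqs.~(\ref{gap}) and (\ref{flat}), the probability of being together at $t$, summed over founders, is
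\[
\sum_{v,v'}k_vf_r(v)\,p_{t-r}(v,v')^2\le\sum_{v'}k_{v'}f_t(v')\min\big\{1,\pi_{v'}+\sqrt{k_{v'}}\,e^{-g(t-r)}\big\}\le Cn\big(e^{-c(t-r)}+\pi_{\max}+u\big).
\]
Births before $t-L$ therefore contribute at most $C\mu n(e^{-cL}+o(1))$. In the local limit, the same estimate shows that $\E\tau<\infty$.

For births in $J$, the birthplace averaged over founders has law $\pi$ up to $o(1)$. Both members are alive at that first ring unless the founder was dead at $T$ or one of their paths met another family in $[T,t]$. By the meeting estimate in Lemma 3, this has average probability $O(\zeta)+o(1)$. The integral over $r\in J$ of the probability that the ring falls in $(t-1,t]$ lies between the probabilities that it comes within time $L-1$ and within time $L$ of the birth. By local convergence these tend to $1-\E e^{-\lambda\tau}$, as $N\to\infty$ and then $L\to\infty$.

Births minus internal removals thus have mean $\kappa\mu n$, up to an arbitrarily small multiple of $\mu n\le C\Psi$. Combine this with Eq.~(\ref{ext}), choosing first $M$, then $L$, then $\zeta_0$. \epf

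\noindent{\em Proof of the Theorem.} Let $t_j=t_0+jT$, and let $\mathcal F_j$ be the history up to $t_j$. Let $W_j$ count the births and removals in $[t_{j+1},t_{j+3}]$, and put $I_j=n(t_{j+3})-n(t_{j+2})$. There are at most $C/(Tw(u_*))\le Cu_*^{1-q}$ relevant indices. By Markov's inequality and Lemma 3, the following holds outside an event of probability $O(u_*)$. Every $H(t_j)$ is at most $Nu_*^{-q-1}$, and whenever the configuration at $t_j$ is admissible,
\[
W_j\le\vartheta n_*,\qquad \Prob(W_j>\vartheta n_*\,|\,\mathcal F_{j+1})\le u_* .
\]
While $n$ stays in $[n_*/B,Bn_*]$, each configuration at a time $t_j$ with $j\ge1$ is then admissible and has $\zeta\le B\vartheta+u_*\le\zeta_0$.

Let $\mathcal A_j\in\mathcal F_j$ be the event that the configuration at $t_j$ is admissible with $\zeta\le\zeta_0$, and put $\hat I_j=I_j\one\{\mathcal A_j,\,W_j\le\vartheta n_*\}$. On $\mathcal A_j$, the truncation changes the conditional mean by at most $Cn_*u_*^{2q}=o(\Psi(u_*))$, by Cauchy--Schwarz. Lemma 4 then gives
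\[
\big|\E[\hat I_j|\mathcal F_j]-T\big[\kappa\mu n(t_j)-F(n(t_j))\big]\big|\le C\epsilon'T\Psi(u_*).
\]
Moreover $|I_j|$ is at most twice the number of births minus $I_j$. Hence $\E|\hat I_j|\le CT\Psi(u_*)$ and $\E\hat I_j^2\le C\vartheta n_*T\Psi(u_*)$.

For each residue of $j$ modulo 3, the variables $\hat I_j-\E[\hat I_j|\mathcal F_j]$ are martingale differences, with total variance at most $C\vartheta n_*^2$. By Doob's inequality all their partial sums are below $\epsilon'n_*$, except with probability $C\vartheta/\epsilon'^2$. The drift errors add up to at most $C\epsilon'n_*$. Finally, $n$ varies by at most $2\vartheta n_*$ on $[t_j,t_{j+3}]$. So passing from these blocks to the sum in Eq.~(\ref{main}) costs $o(n_*)$. Take $\epsilon'$ small. \epf

At the initial scale $n_*\asymp\rho_0N$, the first $3T$ time units change $n$ by $o(n_*)$ in probability. Indeed, the founder intensity is at most $\rho_0\Q$ from the start, so the meeting estimate of Lemma 3 applies on $[0,3T]$.

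We turn to the applications. Whenever an amplitude $A$ appears, we assume that $N_k\sim NAk^{-\alpha}/\alpha$ for $1\ll k\ll k_c$, which corresponds to $P(k)\simeq Ak^{-\gamma}$.

\medskip
{\em Annihilation and coalescence -- \ } Lemma 1 and Eq.~(\ref{tail}) allow us to evaluate the sum (\ref{F}):
\begin{equation}\label{regimes}
\frac{F(N\rho)}{N}\sim
\begin{cases}
b\,\rho^{\gamma-1}, & 1/k_c\ll\rho\ll1,\quad\gamma<q+1,\\
\theta Az_1^{-q}\rho^q\ln(1/\rho), & 1/k_c\ll\rho\ll1,\quad\gamma=q+1,\\
\theta z_qz_1^{-q}\rho^q, & \rho\ll1/k_c,
\end{cases}
\qquad b=\frac{A}{z_1^{\gamma-1}}\int_0^\infty\frac{\varphi(x)}{x^{\gamma}}\,dx .
\end{equation}
In the first line the sum is a Riemann sum. In the other two it is dominated by nodes with $k_v\rho\ll1$.

For finite $\lambda$, HMF has the same structure with $\varphi(x)$ replaced by $x-r$, where $r+\ell\lambda r^q/q!=x$ \cite{BCPS08,CD08}. That function is wrong at both ends. At large $x$ it has slope one, whereas $\varphi(x)\le\chi x$ with $\chi<1$. At small $x$ it is too large by the factor $1+\lambda G$, the network counterpart of the familiar renormalization of a reaction rate by repeated encounters.

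\stat{Corollary 1}{Let $\mu=0$, and let $y$ solve $\dot y=-F(y)$ with $y(0)=\rho_0N$. If $t\to\infty$ and $y(t)\to\infty$ as $N\to\infty$, then $n(t)/y(t)\to1$ in probability in each of these cases: (i) $\rho_0\to0$, arbitrarily slowly; (ii) $\rho_0\in(0,1]$ is fixed and $\ell=1$; (iii) $\rho_0\in(0,1/2]$ is fixed and $q=\ell=2$.}

\pf Let $V(y)=\int_y^Ddz/F(z)$, so that $V(y(t))$ grows at unit speed. By Eq.~(\ref{scales}), $V(y)\asymp y/F(y)\asymp1/w(y/D)$ for $y\le D/2$. The uniform continuity of $F$ noted after Lemma 1 turns Eq.~(\ref{main}) into
\begin{equation}\label{V}
|V(n(t))-V(n(s))-(t-s)|\le\epsilon_1/w(u_*),
\end{equation}
where $\epsilon_1\to0$ as $\epsilon\to0$ at fixed $B$.

(i) Apply Eq.~(\ref{V}), with a large fixed $B$, on each interval in which $y$ halves. Take $n_*=2^{-j}\rho_0N$ on the $j$th interval, and place $t_0$ a time $3T$ before its start ($t_0=0$ for $j=0$). The failure probabilities sum to at most $C(\rho_0^c+1/y(t))\to0$. The errors form a geometric series and total at most $C\epsilon_1V(y)$ at each stage. By induction $|n/y-1|\le C\epsilon_1$ throughout, which also keeps $n$ in the required range.

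(ii) and (iii), lower bound. The variable $n(t)$ is stochastically increasing in $\rho_0$. For $\ell=1$ this holds because the coupling that makes common transitions together preserves the order of configurations. For $q=\ell=2$ we use Arratia's thinning relation \cite{A81}. Give independent fair bits to coalescing particles of initial density $2\rho_0$, and add the bits modulo 2 at each merger. The bits stay independent and fair, and the particles with bit 1 form the annihilating system. In both cases the lower bound follows from (i), with an initial density $\rho_0'\to0$ such that $V(\rho_0'N)=o(t)$.

(ii) and (iii), upper bound. Let $\bar n(s)=\E n(s)$. Take a large integer $n'\le\bar n(s)/4$ with $u'=n'/D$ small, and put $T'=\lceil\ln^2u'\rceil$. At time $s$ form $\lfloor n(s)/n'\rfloor$ disjoint groups of $n'$ particles. In each group run an auxiliary process $qA\to\emptyset$ with the same paths and clocks. Its reactions involve disjoint $q$-sets, and each of these sets loses a member in the true process no later than its auxiliary reaction.

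If $H(s)\le Nu'^{-q-1}$, each group is admissible at scale $n'$. Its auxiliary process then loses on average at least $cT'\Psi(u')$ particles within time $3T'$. This follows from Lemma 4 if $\zeta\le\zeta_0$, and from $\zeta_0n'\ge T'\Psi(u')$ otherwise. Since $n^2\le DH$, larger values of $H(s)$ contribute at most $CNu'^{(q+1)/2}\le n'$ to $\bar n(s)$. Therefore
\[
\bar n(s+3T')\le\big[1-cT'w(u')\big]\,\bar n(s).
\]
Summing over dyadic scales with Eq.~(\ref{scales}), we find $\bar n\le4n'$ after a time $C/w(u')$.

Now take $n_*=y(t)$ and a small $\xi>0$. The last bound and Markov's inequality give $B$ such that $n(\lceil\xi t\rceil)\le Bn_*$ with probability at least $1-\xi$. After that time, either $n$ falls below $n_*/B$, or Eq.~(\ref{V}) with $\epsilon$ small gives $V(n(t))\ge(1-2\xi)t$. In both cases $n(t)\le(1+C\xi)y(t)$. \epf

Integrating Eq.~(\ref{regimes}), we obtain for $\rho\ll\rho_0$, in the same three regimes and as long as $N\rho\to\infty$,
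\begin{equation}\label{decay}
\rho(t)\sim\big[(\gamma-2)\,b\,t\big]^{-\frac1{\gamma-2}},\qquad
\rho(t)\sim\Big[\frac{\theta A}{z_1^q}\,t\ln t\Big]^{-\frac1{q-1}},\qquad
\rho(t)\sim\Big[(q-1)\frac{\theta z_q}{z_1^q}\,t\Big]^{-\frac1{q-1}} .
\end{equation}
Corollary 1 also holds in the crossover $\rho\asymp1/k_c$, where the sum (\ref{F}) must be kept.

\medskip
{\em Voter Model -- \ } Let each node copy a random neighbor at rate one, starting from $N$ distinct opinions. By duality \cite{L85}, the number of opinions at time $t$ has the law of $n(t)$ for $q=2$, $\ell=1$, $\lambda=\infty$ and $\rho_0=1$. Here $\theta=1/(2G)$. For $2<\gamma<3$, Corollary 1(ii) shows that this number is asymptotically
\begin{equation}
N\big[(\gamma-2)\,b\,t\big]^{-1/(\gamma-2)}\quad(1\ll t\ll k_c^{\gamma-2}),\qquad
\frac{2G\,Nz_1^2}{z_2\,t}\quad(k_c^{\gamma-2}\ll t\ll N/z_2).
\end{equation}
The second expression becomes of order one at the known consensus scale $Nz_1^2/z_2$ \cite{SR05,CD08,FH26}. The first describes an earlier stage, in which opinions disappear faster than $1/t$.

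\medskip
{\em Branching-annihilating particles -- \ } With branching, the Theorem gives Eq.~(\ref{cd}) with exact coefficients.

\stat{Corollary 2}{Let $\gamma<q+1$ and $\rho_0=r_0\mu^{1/(\gamma-2)}$ with $r_0>0$. If $\mu\to0$ and $\mu k_c^{\gamma-2}\to\infty$, then $\mu^{-1/(\gamma-2)}\rho(\lfloor s/\mu\rfloor)$ converges in probability, uniformly for bounded $s$, to the solution of
\begin{equation}\label{ode}
dr/ds=\kappa r-b\,r^{\gamma-1},\qquad r(0)=r_0 .
\end{equation}
If $\kappa>0$ and $\ell\le2$, then with $\rho_{\rm act}=(\kappa\mu/b)^{1/(\gamma-2)}$ and for every $\xi>0$,
\begin{equation}\label{act}
\lim_{\mu\to0}\ \limsup_{t\to\infty}\ \limsup_{N\to\infty}\ \Prob\big(|\rho(t)/\rho_{\rm act}-1|>\xi\big)=0 .
\end{equation}}

\pf Take $n_*=N\mu^{1/(\gamma-2)}$, so that $w(u_*)\asymp\mu$. Equation (\ref{ode}) follows from Eqs.~(\ref{main}) and (\ref{regimes}) by Gronwall's inequality.

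For Eq.~(\ref{act}), couple two copies of the process by making their common transitions together. An unmatched reaction occurs only in the copy with more particles on the node. For $\ell\le2$ it cannot increase $\sum_v|\eta_v-\eta'_v|$. Jumps do not increase this distance either, so its mean grows at most by a factor $e^{\mu t}$. Hence the martingale $s\mapsto\E[n(t)\,|\,\text{history up to }s]$ changes by at most $4e^{\mu t}$ at each transition, and by at most $e^{\mu t}$ when one initial occupation is changed. The expected number of transitions up to time $t$ is $O(N)$. So, on a given network, ${\rm Var}\,n(t)\le C_tN$.

Fix a small $\mu$ and any $t_0$. The event in the Theorem has probability above $1/2$, while $n$ concentrates on its mean as $N\to\infty$. Thus $\E n(t)$ itself obeys Eq.~(\ref{main}), with $2\epsilon$ and a slightly narrower range of $n$. It therefore follows Eq.~(\ref{ode}) on every window of length $1/\mu$, with an error that is small uniformly in the position of the window. The positive fixed point of Eq.~(\ref{ode}) is attracting, so induction over successive windows gives Eq.~(\ref{act}). \epf

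For $\mu k_c^{\gamma-2}\to0$, the same Gronwall argument applies to the third line of Eq.~(\ref{regimes}). When $\kappa>0$, the density then relaxes on the time scale $1/\mu$ to the plateau $[\kappa\mu z_1^q/(\theta z_q)]^{1/(q-1)}$, provided it starts at that order and the number of particles diverges. This is the finite-size law of Refs.~\cite{BCPS08,CD08}, with its exact prefactor.

The factor $\kappa$ has a qualitative effect on the main example of Ref.~\cite{CD08}, namely $A\to2A$ with $2A\to\emptyset$. There $\kappa=2\E e^{-\lambda\tau}-1$, which decreases strictly from $1$ to $-1$ as $\lambda$ grows. The time $\tau$ is at least the waiting time for the first jump, an exponential of rate 2, and exceeds it with positive probability. So $\kappa$ changes sign at a unique rate $\lambda_c$, with
\begin{equation}
\E e^{-\lambda_c\tau}=\tfrac12,\qquad 0<\lambda_c<2 .
\end{equation}
HMF predicts an active density of order $\mu^{1/(\gamma-2)}$ for every $\lambda$. Corollary 2 confirms this for $\lambda<\lambda_c$ and refutes it for $\lambda\ge\lambda_c$, where the density falls below every fixed multiple of that scale. For $\lambda>\lambda_c$, weak branching even speeds up the decay. An analogous threshold was found on lattices by a single-site approximation \cite{CH06} and by an expansion in the branching rate \cite{BW12}.

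\medskip
{\em Conclusions -- \ } We have proved that dilute reacting particles on a quenched scale-free network obey the closed equation $\dot n=\kappa\mu n-\sum_v\varphi(k_vn/D)$. The reduction to one slow variable proposed in Ref.~\cite{CD08} is thus asymptotically exact, once the mean-field description of a node is replaced by the hub problem and the branching rate by $\kappa\mu$. This yields the anomalous exponents, the logarithmic correction at $\gamma=q+1$ and the finite-size laws, each with its amplitude. The proof needs a spectral gap, which is why all degrees are at least three. It does not cover $\gamma>q+1$, the noise term of the Langevin equation or the Glauber dynamics, and it does not prove extinction for $\lambda>\lambda_c$.

\begin{thebibliography}{99}
\bibitem{DGM08} S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Rev. Mod. Phys. {\bf 80}, 1275 (2008).
\bibitem{GA04} L. K. Gallos and P. Argyrakis, Phys. Rev. Lett. {\bf 92}, 138301 (2004).
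\bibitem{CBPS05} M. Catanzaro, M. Bogu\~n\'a and R. Pastor-Satorras, Phys. Rev. E {\bf 71}, 056104 (2005).
\bibitem{BCPS08} A. Baronchelli, M. Catanzaro and R. Pastor-Satorras, Phys. Rev. E {\bf 78}, 016111 (2008).
\bibitem{CD08} F. Caccioli and L. Dall'Asta, {\em Non-equilibrium mean-field theories on scale-free networks}, arXiv:0810.5752.
\bibitem{BG80} M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete {\bf 53}, 183 (1980).
\bibitem{BK00} J. van den Berg and H. Kesten, Ann. Probab. {\bf 28}, 303 (2000).
\bibitem{O13} R. I. Oliveira, Ann. Probab. {\bf 41}, 3420 (2013).
\bibitem{FH26} J. Fernley and C. Hirsch, {\em The voter model on the hyperbolic graph}, arXiv:2609.01143.
\bibitem{HLYZ22} J. Hermon, S. Li, D. Yao and L. Zhang, {\em Mean field behavior during the Big Bang regime for coalescing random walks}, arXiv:2105.11585.
\bibitem{GMS03} C. Gkantsidis, M. Mihail and A. Saberi, {\em Conductance and congestion in power law graphs}, Proc. ACM SIGMETRICS (2003), Lemma 3.2.
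\bibitem{vdH24} R. van der Hofstad, {\em Random Graphs and Complex Networks}, Vol. 2 (Cambridge University Press, 2024), Chap. 4.
\bibitem{A81} R. Arratia, Ann. Probab. {\bf 9}, 909 (1981).
\bibitem{L85} T. M. Liggett, {\em Interacting Particle Systems} (Springer, 1985), Chap. V.
\bibitem{SR05} V. Sood and S. Redner, Phys. Rev. Lett. {\bf 94}, 178701 (2005).
\bibitem{CH06} L. Canet and H. J. Hilhorst, {\em Single-site approximation for reaction-diffusion processes}, arXiv:cond-mat/0605254.
\bibitem{BW12} F. Benitez and N. Wschebor, {\em Branching rate expansion around annihilating random walks}, arXiv:1203.0235.
\end{thebibliography}

\end{document}
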